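\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\pat}{\partial}
\newcommand{\bpat}{\bar\partial}
\newcommand{\bD}{\bar D}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Dom}{Dom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}

\title[The $\bpat_f$-Neumann problem via germs]{The twisted $\bpat_f$-Neumann problem and Toeplitz $n$-tuples via germs at the critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Wen and Fan on the $\bpat_f$-Neumann problem and on the Koszul cohomology of the Toeplitz $n$-tuple $(f_1,\dots,f_n)$ on the Bergman space. The $L^2$ forms that vanish near the critical set make up an acyclic complex, so both theorems reduce to a computation with convergent power series. No regularity of the boundary is needed, and the Hodge decomposition holds without pseudoconvexity.
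\end{abstract}

\maketitle

\section{Introduction}

Throughout, $D\subset\CC^n$ is a bounded open set and $f$ is holomorphic in a neighborhood of $\bD$. We assume that the critical points of $f$ in $\bD$ are isolated and that none lies on $\pat D$. By compactness they form a finite set $Z\subset D$. Write $f_j=\pat f/\pat z_j$, let $\OO_a$ be the ring of holomorphic germs at $a$, and put
$$
\Jac(f)=\bigoplus_{a\in Z}\OO_a/(f_1,\dots,f_n),\qquad \mu=\dim\Jac(f).
$$
Thus $\mu$ is the number of critical points in $D$, counted with multiplicity.

Two complexes are attached to $(D,f)$. One is the Koszul complex
$$
0\to B^0(D)\xrightarrow{\pat f\wedge}B^1(D)\xrightarrow{\pat f\wedge}\cdots\xrightarrow{\pat f\wedge}B^n(D)\to0,
$$
where $B^k(D)$ consists of the square integrable holomorphic $k$-forms. Taylor's spectral theory \cite{Ta} assigns this complex to the Toeplitz tuple $(f_1,\dots,f_n)$ on the Bergman space $B^0(D)$. For pseudoconvex $D$ its index was found by Eschmeier and Putinar \cite[Chapter 10]{EP}; Kaad and Nest \cite{KN} gave another proof of their index theorem.

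The other is the $L^2$ complex of $\bpat_f=\bpat+\pat f\wedge$, an operator that comes from Landau--Ginzburg models \cite{CV,Fa}. We denote its cohomology by $H^*_{((2),\bpat_f)}$, and the kernel of $\Delta_f=\bpat_f\bpat_f^*+\bpat_f^*\bpat_f$ by $\Hcal^*$. Wen and Fan \cite{WF} proved the next three statements for strongly pseudoconvex domains with smooth boundary.

\begin{thm}\label{thm:hodge}
In each degree $k$ there is an orthogonal decomposition
\begin{equation}\label{eq:hodge}
L^2_k(D)=\Hcal^k\oplus\im\bpat_f\oplus\im\bpat_f^*,
\end{equation}
and
$$
\Hcal^k\cong H^k_{((2),\bpat_f)}\cong
\begin{cases}\Jac(f),&k=n,\\0,&k\ne n.\end{cases}
$$
These spaces are finite dimensional, and $\Delta_f$ has a bounded inverse on $(\Hcal^*)^\perp$.
\end{thm}

\begin{thm}\label{thm:koszul}
Suppose that $D$ is pseudoconvex. Then $(B^*(D),\pat f\wedge)$ is exact except in degree $n$, where its cohomology is isomorphic to $\Jac(f)$ and so has dimension $\mu$.
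\end{thm}

\begin{cor}\label{cor:smooth}
If $\pat D$ is smooth, each of the groups
$$
H^*_{\bpat_f}(D),\quad H^*_{\bpat_f}(\bD),\quad H^*_{(c,\bpat_f)},\quad H^*_{\bpat_f}(\Ccal),\quad H^*_{(0,\bpat_f)},
$$
defined by smooth forms in Section \ref{sec:dim}, is isomorphic to $\Hcal^*$.
\end{cor}

In \cite{WF}, finite dimensionality comes from the essential Taylor spectrum of the Bergman tuple and a spectral mapping theorem. This produces a Green operator. Its regularity is used to pass to smooth forms, whose cohomology is computed with the cutoff homotopy of Li, Li and Saito \cite{LLS}, Stein theory and a spectral sequence. A remark in \cite[Section 5]{WF} replaces boundary regularity by interior regularity, and so extends Theorem \ref{thm:koszul} to smooth pseudoconvex domains.

On complete manifolds the same homotopy is used by Li and Wen \cite{LW} and by Fan and Wang \cite{FW}. The latter authors compute the cohomology first and deduce the Hodge decomposition afterwards, as we shall do. Their computation goes through a comparison of $L^2$ and smooth cohomology, Cartan's Theorem B and a \v Cech double complex.

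Our proof is contained in the diagram
\begin{equation}\label{eq:diagram}
B^*(D)\hookrightarrow E^*(D)\longrightarrow E^*_Z\hookleftarrow\Omega^*_Z .
\end{equation}
Here $E^*(D)$ is the domain of $\bpat_f$, while $E_Z^*$ and $\Omega_Z^*$ consist of $L^2$ germs and holomorphic germs at $Z$. The middle arrow is onto. On its kernel the identity is homotopic to a nilpotent map, so the kernel is acyclic. The outer arrows are quasi-isomorphisms by H\"ormander's existence theorem, applied to $D$ on the left (when $D$ is pseudoconvex) and to small balls on the right. The cohomology of $\Omega^*_Z$ is found by a short induction.

The two theorems therefore need no joint spectra, no regularity theory for $\Delta_f$, no comparison with smooth forms, no cutoff homotopy and no sheaf cohomology. Besides H\"ormander's theorem, we quote only the Nullstellensatz, Weyl's lemma, and the open mapping and closed range theorems.

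The ingredients have known sources. Localization of Bergman spaces is due to Putinar \cite{Pu} and is developed with analytic sheaves in \cite{EP}. Wen and Fan record his observation that spectral localization gives the concentration in degree $n$, and Lemma \ref{lem:germs} can be seen as an elementary replacement for that technique. The contraction $V$ in its proof goes back to H\"ormander \cite{H2}, and the nilpotence of $[\bpat,V]$ underlies the homotopy in \cite[Section 2.2]{LLS}. Lemmas \ref{lem:closed} and \ref{lem:hol} are standard arguments, of which versions occur in \cite[Section 3]{WF}, and Lemma \ref{lem:local} is classical. What we add is the route \eqref{eq:diagram}, which passes to germs inside the $L^2$ complex. The exact regularity of the Green operator, an intermediate result of \cite{WF}, is neither used nor reproved.

\begin{rem}
As in \cite{WF}, the form $\pat f$ may be replaced by any $1$-form $\sum f_j\,dz_j$ that is holomorphic near $\bD$ and whose zeros in $\bD$ form a finite subset of $D$. The proofs do not change.
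\end{rem}

\begin{notn}
For odd operators, $[A,B]=AB+BA$. Contraction with $\pat/\pat z_j$ is written $\iota_j$. It lowers the holomorphic degree by one and satisfies
\begin{equation}\label{eq:iota}
[\bpat,\iota_j]=0,\qquad[\pat f\wedge,\iota_j]=f_j .
\end{equation}
\end{notn}

\section{The $\bpat_f$-Neumann problem}

For an open set $U\subset D$, let $L^2_{(p,q)}(U)$ and $L^2_k(U)$ be the spaces of $(p,q)$-forms and $k$-forms that are square integrable for the Euclidean metric. Put
$$
E^{p,q}(U)=\{u\in L^2_{(p,q)}(U):\bpat u\in L^2\},\qquad E^k(U)=\bigoplus_{p+q=k}E^{p,q}(U),
$$
with derivatives taken in the sense of distributions. Since $\pat f$ is bounded and holomorphic, $\pat f\wedge$ preserves $E^*(U)$ and anticommutes with $\bpat$. Hence $(E^*(U),\bpat_f)$ is a complex, and an $L^2$ form $u$ belongs to it exactly when $\bpat_fu\in L^2$. By definition, $H^*_{((2),\bpat_f)}$ is the cohomology of $E^*(D)$. No closure of the image is taken.

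With domain $E^*(D)$, the operator $\bpat_f$ is closed and densely defined on $L^2(D)=\bigoplus_kL^2_k(D)$. Let $\bpat_f^*$ be its Hilbert space adjoint. The domain of $\Delta_f$ consists of those $u\in\Dom(\bpat_f)\cap\Dom(\bpat_f^*)$ with $\bpat_fu\in\Dom(\bpat_f^*)$ and $\bpat_f^*u\in\Dom(\bpat_f)$. The \emph{$\bpat_f$-Neumann problem} asks for a solution of $\Delta_fu=v$ in this domain. The identity $\langle\Delta_fu,u\rangle=\|\bpat_fu\|^2+\|\bpat_f^*u\|^2$ gives
$$
\Hcal^*=\ker\bpat_f\cap\ker\bpat_f^*.
$$

\begin{lem}\label{lem:closed}
If $H^*_{((2),\bpat_f)}$ is finite dimensional, then \eqref{eq:hodge} holds, $\Hcal^k\cong H^k_{((2),\bpat_f)}$ for all $k$, and $\Delta_f$ has a bounded inverse on $(\Hcal^*)^\perp$.
\end{lem}

\begin{proof}
Let $F$ be a finite dimensional complement of $\im\bpat_f$ in $\ker\bpat_f$. Give $X=\Dom(\bpat_f)\cap(\ker\bpat_f)^\perp$ the graph norm. The map
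$$
X\oplus F\to\ker\bpat_f,\qquad(u,w)\mapsto\bpat_fu+w,
$$
is a bounded bijection of Hilbert spaces, hence a homeomorphism. So $\im\bpat_f$, the image of $X$, is closed. A closed densely defined operator has closed range if and only if its adjoint does \cite[Theorem 1.1.1]{H1}. Therefore $(\ker\bpat_f)^\perp=\im\bpat_f^*$. The orthogonal complement of $\im\bpat_f$ in $\ker\bpat_f$ is $\Hcal^*$. All these subspaces are graded, and the first two assertions follow.

The closed bijections
$$
\bpat_f:\Dom(\bpat_f)\cap\im\bpat_f^*\to\im\bpat_f,\qquad
\bpat_f^*:\Dom(\bpat_f^*)\cap\im\bpat_f\to\im\bpat_f^*
$$
have bounded inverses $S$ and $S'$. Then $\Delta_f$ is inverted by $S'S$ on $\im\bpat_f$ and by $SS'$ on $\im\bpat_f^*$.
\end{proof}

\section{$\bpat_f$-complexes and their germs}

In this section we show that the arrows in \eqref{eq:diagram} are quasi-isomorphisms, that is, induce isomorphisms in cohomology. By the long exact sequence, a surjection of complexes has this property if its kernel is acyclic, and an inclusion has it if its cokernel is acyclic.

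\subsection{Germs at the critical set}

An element of $E_Z^{p,q}$ is represented by a form in $E^{p,q}(U)$, for some open set $U$ with $Z\subset U\subset D$. Two forms are identified when they agree almost everywhere near $Z$. The total complex $(E^*_Z,\bpat_f)$ contains the subcomplex $\Omega^*_Z=\bigoplus_{a\in Z}\Omega_a^*$ of germs of holomorphic forms, on which $\bpat_f=\pat f\wedge$. If $Z$ is empty, both complexes are zero.

\begin{lem}\label{lem:germs}
The map $E^*(D)\to E^*_Z$ sending a form to its germ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The map is onto: multiply a representative in $E^*(U)$ by a function in $C_c^\infty(U)$ that equals $1$ near $Z$. Its kernel $K$ consists of the forms in $E^*(D)$ that vanish near $Z$. On $\bD\setminus Z$ set
$$
g_j=\frac{\bar f_j}{|f_1|^2+\dots+|f_n|^2},\qquad V=\sum_jg_j\iota_j,\qquad N=\sum_j\bpat g_j\wedge\iota_j .
$$
If $u\in K$ vanishes on an open neighborhood $U$ of $Z$, we take $Vu$ and $Nu$ to be zero on $U$. Since $\sum g_jf_j=1$, the Leibniz rule and \eqref{eq:iota} give
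\begin{equation}\label{eq:key}
\bpat_fVu+V\bpat_fu=u+Nu .
\end{equation}
The $g_j$ and $\bpat g_j$ are bounded on the compact set $\bD\setminus U$. So $Vu$, $V\bpat_fu$ and $Nu$ lie in $L^2$, and by \eqref{eq:key} so does $\bpat_fVu$. Thus $VK\subset K$.

Now let $u\in K$ be a cocycle. By \eqref{eq:key}, $-Nu=u-\bpat_fVu$ is a cocycle of $K$ in the same class. Repeating this, we find that $u$ is cohomologous in $K$ to $(-N)^{n+1}u$. This form is zero, because $N$ lowers the holomorphic degree. Hence $K$ is acyclic.
\end{proof}

\subsection{Koszul complexes}

We need H\"ormander's existence theorem, which makes no assumption on the regularity of the boundary.

\begin{thm}[{\cite[Theorem 2.2.3]{H1}}]\label{thm:hormander}
Let $U\subset\CC^n$ be a bounded pseudoconvex open set and let $q\ge1$. Every $u\in L^2_{(p,q)}(U)$ with $\bpat u=0$ equals $\bpat v$ for some $v\in L^2_{(p,q-1)}(U)$.
\end{thm}

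\begin{lem}\label{lem:hol}
The inclusion $\Omega_Z^*\subset E_Z^*$ is a quasi-isomorphism. If $D$ is pseudoconvex, so is $B^*(D)\subset E^*(D)$.
\end{lem}

\begin{proof}
Write $M_0\subset M$ for either inclusion. In both cases:
\begin{enumerate}
\item[(a)] a $\bpat$-closed element of $M^{p,q}$ with $q\ge1$ lies in $\bpat M^{p,q-1}$;
\item[(b)] a $\bpat$-closed element of $M^{p,0}$ lies in $M_0$.
\end{enumerate}
For (a), apply Theorem \ref{thm:hormander} to small disjoint balls about the points of $Z$, or to $D$. Statement (b) is Weyl's lemma, that weak solutions of the Cauchy--Riemann equations are holomorphic.

Let $u\in M^k$ satisfy $\bpat_fu\in M_0$, and suppose that its components have antiholomorphic degree at most $q$. The $(k-q,q+1)$ component of $\bpat_fu$ is then $\bpat u^{k-q,q}$, which must vanish. If $q\ge1$, write $u^{k-q,q}=\bpat v$ by (a), and replace $u$ by $u-\bpat_fv$. This lowers $q$ and leaves $\bpat_fu$ unchanged. When we reach $q=0$, (b) gives $u\in M_0$. So $M/M_0$ is acyclic.
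\end{proof}

\section{Dimension computation}\label{sec:dim}

It remains to find the cohomology of $\Omega^*_Z$. The answer is the de Rham division lemma (see \cite{Sa}). We include the usual depth argument of commutative algebra (cf.\ \cite[\S16]{Ma}).

\begin{lem}\label{lem:local}
For $a\in Z$, the complex $(\Omega_a^*,\pat f\wedge)$ is exact except in degree $n$. There its cohomology is $\OO_a/(f_1,\dots,f_n)$, which has finite dimension.
\end{lem}

\begin{proof}
Take $a=0$ and let $J=(f_1,\dots,f_n)\subset\OO_0$. Since $\pat f\wedge\Omega_0^{n-1}=J\,dz_1\wedge\dots\wedge dz_n$, the top cohomology is $\OO_0/J$. By the Nullstellensatz \cite[Chapter II, \S4]{De}, a germ that vanishes on the zero set of $J$ has a power in $J$. Hence $z_1^m,\dots,z_n^m\in J$ for some $m$, and $\dim\OO_0/J\le m^n$.

For $0\le i\le n$ let $C_i=\Omega_0^*/(z_{i+1},\dots,z_n)\Omega_0^*$. This is a complex of $\OO_0$-modules. Its elements are the forms in $dz_1,\dots,dz_n$ with coefficients in $\CC\{z_1,\dots,z_i\}$. By \eqref{eq:iota}, the ideal $J$ annihilates $H^*(C_i)$.

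We claim that $H^k(C_i)=0$ for $k<i$. This is trivial for $i=0$. If it holds for $i-1$, the exact sequence
$$
0\to C_i\xrightarrow{\ z_i\ }C_i\to C_{i-1}\to0
$$
shows that $z_i$ acts injectively on $H^k(C_i)$ for $k<i$, because $H^{k-1}(C_{i-1})=0$. But $z_i^m$ acts as zero, so $H^k(C_i)=0$. The case $i=n$ is the lemma.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:hodge} and \ref{thm:koszul}]
By Lemmas \ref{lem:germs} and \ref{lem:hol},
$$
H^k_{((2),\bpat_f)}\cong H^k(E_Z^*)\cong H^k(\Omega_Z^*).
$$
By Lemma \ref{lem:local}, this is zero for $k\ne n$ and is the finite dimensional space $\Jac(f)$ for $k=n$. Lemma \ref{lem:closed} now gives Theorem \ref{thm:hodge}. For pseudoconvex $D$, Lemma \ref{lem:hol} shows that $B^*(D)$ has the same cohomology, which is Theorem \ref{thm:koszul}.
\end{proof}

\begin{rem}
Pseudoconvexity cannot be omitted from Theorem \ref{thm:koszul}. Take $n\ge2$, $D=\{1<|z|<2\}$ and $f=\sum z_j^2$, so that $\mu=0$. By Hartogs' theorem, an identity $1=\sum z_jh_j$ with $h_j\in B^0(D)$ would extend to the origin, which is impossible. So $H^n(B^*(D))\neq0$.
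\end{rem}

Finally, suppose that $\pat D$ is smooth, with defining function $r$. Let $\A^*(D)$, $\A^*(\bD)$ and $\A_c^*(D)$ consist of the forms that are smooth on $D$, smooth on $\bD$, and smooth with compact support in $D$. Put
\begin{align*}
\Ccal^*&=\{u\in\A^*(\bD):\ \bpat r\wedge u=0\text{ at every point of }\pat D\},\\
\A_0^*&=\{u\in\A^*(\bD):\ u=0\text{ and }\bpat_fu=0\text{ at every point of }\pat D\}.
\end{align*}
These five spaces are stable under $\bpat_f$. Only $\Ccal^*$ needs a check. If $\bpat r\wedge u=rw$ with $w\in\A^*(\bD)$, then $\bpat r\wedge w=0$, and applying $\bpat_f$ to the first equation gives $\bpat r\wedge\bpat_fu=-r\,\bpat_fw$. The cohomology groups of the five complexes are, in order, those listed in Corollary \ref{cor:smooth}.

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
Each complex contains $\A_c^*(D)$, so it maps onto the complex $\A_Z^*$ of smooth germs at $Z$. The kernel is preserved by $V$. This is clear for the first three complexes. For $\Ccal^*$ it holds because $V$ anticommutes with $\bpat r\wedge$. For $\A_0^*$ it follows from \eqref{eq:key}, since $V$ and $N$ act pointwise. By the last paragraph of the proof of Lemma \ref{lem:germs}, each kernel is acyclic. So all five groups are isomorphic to $H^*(\A_Z^*)$.

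The Dolbeault--Grothendieck lemma \cite[Chapter I, \S3]{De} is property (a) for $M=\A_Z^*$. The proof of Lemma \ref{lem:hol} therefore gives $H^*(\A_Z^*)\cong H^*(\Omega_Z^*)\cong\Hcal^*$.
\end{proof}

\end{document}
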